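# Gluon Fusion into a Z Boson Pair without a Cutoff in Universal Extra Dimension Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Universal Extra Dimension (UED) models, the signal $gg\to ZZ\to4\ell$ has so far been computed from the Kaluza-Klein (KK) top triangle alone, and in six dimensions the result grows with an unknown cutoff. We obtain the complete one-loop amplitude, including the boxes of all KK quarks, for the minimal five-dimensional model and seven six-dimensional models. It is exact in the masses and kinematics, and the cutoff can be removed once the on-shell Higgs-gluon coupling is fixed. The boxes change the resulting prediction qualitatively. For equal gluon helicities and longitudinal $Z$ bosons in the limit $m_Z\to0$, we prove that the cutoff-independent KK term is negative at every angle and energy up to the first KK threshold, whereas the triangle alone makes it positive. Far above the threshold, we sum the tower in closed form for both gluon helicity configurations.

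## 1 Introduction

In UED models [1], every Standard Model (SM) field has a tower of KK partners. The KK tops enhance Higgs production by gluon fusion in five [2] and six dimensions [3,4]. Nishiwaki, Oda, Okuda and Watanabe [5] extended this computation to all the known compactifications and applied it to $gg\to H\to ZZ\to4\ell$ for a heavy Higgs. After the Higgs discovery, the same triangle amplitude was used to bound the KK scale from on-shell rates [6,7].

Two limitations remain. First, the six-dimensional KK sum diverges logarithmically and is truncated at a cutoff $\Lambda$ in Refs. [3–5,7]. The divergence belongs to a local Higgs-gluon operator [4] and can be renormalized [8], but the on-shell rate then becomes an input. Second, the box diagrams are omitted. With $M_H=125$ GeV, a pair of real $Z$ bosons is produced off the Higgs resonance, where boxes and triangles are of the same order.

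The SM boxes are known [9,10]. Their importance for vector-like quarks was pointed out in Ref. [11], together with the role of dimension-eight operators. KK boxes have been computed for $gg\to HH$ in five dimensions [12,13], and the running of couplings in extra dimensions has been applied to off-shell production in Ref. [14]. To our knowledge, the KK boxes for $gg\to ZZ$ have not been computed in any UED model.

In this paper we remove both limitations. Following the general strategy of eliminating the regulator in favor of observables [15], we trade $\Lambda$ for the on-shell coupling. Our main results are:

- the complete amplitude, Eqs. (6) and (9);
- the two-sided bound (15), which shows that the triangle formula has the wrong sign for the cutoff-independent longitudinal term;
- the high-energy formulas (17) and (18).

Section 2 collects what we need from the models. Section 3 presents the amplitude and its consequences, Section 4 evaluates the coefficients for each geometry, and Section 5 summarizes. The derivations are in Appendices A–D.

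## 2 Review on KK quarks in 5D and 6D UED models

### 2.1 Interactions

We consider the models of Ref. [5] in which the Higgs is a flat zero mode, that is, all except the Dirichlet Higgs model. As in that computation, we neglect boundary terms. The metric is $(-+++)$.

Let $\mu_n>0$ be the KK masses, repeated according to multiplicity, and let $M_{\rm KK}=\mu_1$ be the smallest. For each $n$ and each flavor $q$ there are two Dirac quarks $\psi=(Q,U)^T$, belonging to an $SU(2)$ doublet and a singlet. The zero-mode bosons are flat, so their couplings are diagonal in $n$. In the unitary gauge,

$$
\mathcal L=-\bar\psi\Big[\gamma^\mu D_\mu+\mu_n\tau_3+m_q\Big(1+\frac Hv\Big)\tau_1+ig_Z\gamma^\mu Z_\mu\,(v_q+a_q\tau_3)\Big]\psi .\tag{1}
$$

Here $D_\mu$ contains the gluon, $\tau_i$ are Pauli matrices acting on $(Q,U)$, and

$$
v\simeq246\ {\rm GeV},\qquad g_Z=\frac{2m_Z}{v},\qquad v_q=\frac{T_3}{2}-Q_qs_W^2,\qquad a_q=\frac{T_3}{2}.
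$$

Both mass eigenstates have $M_{qn}^2=m_q^2+\mu_n^2$. We write $M_n:=M_{tn}$ and keep only the top Yukawa coupling in the Higgs vertex.

### 2.2 Mode counting

In each model the number of modes with $\mu_n^2\le\lambda$ is

$$
N(\lambda)=A\,\lambda/M_{\rm KK}^2+O(\sqrt\lambda).\tag{2}
$$

In five dimensions $A=0$. In six dimensions $A$ measures the area of the compact space. We define two further constants by

$$
\Sigma_2(\Lambda):=\sum_{\mu_n\le\Lambda}\frac{M_{\rm KK}^2}{\mu_n^2}=A\ln\frac{\Lambda^2}{M_{\rm KK}^2}+B+o(1),\qquad
\Sigma_4:=\sum_n\frac{M_{\rm KK}^4}{\mu_n^4}.\tag{3}
$$

Table 1 lists them for the quark spectra of Ref. [5]. They are derived in Appendix D.

| Model | $\mu^2/M_{\rm KK}^2$ and modes | $A$ | $B$ | $\Sigma_4$ |
|---|---|---|---|---|
| $S^1/Z_2$ | $n^2$, $n\ge1$ | $0$ | $\pi^2/6$ | $\pi^4/90$ |
| $T^2/Z_4$ | $m^2+n^2$, $m\ge1$, $n\ge0$ | $\pi/4$ | $K_S/4$ | $\pi^2G_C/6$ |
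| $T^2/Z_2$, $RP^2$ | $m^2+n^2$, half of the lattice | $\pi/2$ | $K_S/2$ | $\pi^2G_C/3$ |
| $T^2/(Z_2\times Z_2')$ | $m^2+n^2$, $m,n\ge0$ | $\pi/4$ | $K_S/4+\pi^2/6$ | $\pi^2G_C/6+\pi^4/90$ |
| $S^2$, projective sphere (PS) | $j(j+1)/2$, degeneracy $2j+1$ | $2$ | $4\gamma_E-2+2\ln2$ | $4$ |
| $S^2/Z_2$ | $j(j+1)/2$, degeneracy $j+\frac{1+(-1)^j}2$ | $1$ | $2\gamma_E-\ln2$ | $8\ln2-4$ |

*Table 1. Spectral constants, with the zero mode excluded. $G_C\simeq0.91597$ is Catalan's constant and $K_S\simeq2.58498$ is Sierpiński's constant.*

## 3 Z pair production via gluon fusion in UED models

We denote the partonic invariants by $s,t,u$. The triangle function of a quark of mass $M$ is

$$
f_\triangle(M^2;s)=2\int_0^1\!dx\int_0^{1-x}\!dy\,\frac{1-4xy}{M^2-xys-i0}
=\frac{2}{3M^2}+\frac{7s}{180M^4}+\cdots .\tag{4}
$$

In the notation of Ref. [5], $M^2f_\triangle=-2I(M^2/s)$. For any set of polarizations, the SM amplitude has the form

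$$
\mathcal M_{\rm SM}=\mathcal T\,m_t^2f_\triangle(m_t^2;s)+g_Z^2\sum_q\big[v_q^2\,\mathcal B_V(m_q)+a_q^2\,\mathcal B_A(m_q)\big].\tag{5}
$$

The factor $\mathcal T$ contains the Higgs propagator and the $HZZ$ vertex. The functions $\mathcal B_V(M)$ and $\mathcal B_A(M)$ are the boxes of one quark of mass $M$ with unit vector and unit axial coupling. They are given explicitly in Refs. [9,10].

### 3.1 Gluon fusion with KK boxes

The $Z$ boson connects the two KK mass eigenstates, so a KK level is not simply two heavy copies of an SM quark. Nevertheless, its loops reduce exactly to the functions in Eq. (5). We show in Appendix A that

$$
\mathcal M=\mathcal M_{\rm SM}+\mathcal T\,\Delta(s)
+2g_Z^2\sum_{n,q}\Big\{(v_q^2+a_q^2)\,\mathcal B_V(M_{qn})+a_q^2\frac{m_q^2}{M_{qn}^2}\big[\mathcal B_A(M_{qn})-\mathcal B_V(M_{qn})\big]\Big\},\tag{6}
$$

where

$$
\Delta(s)=c+2m_t^2\sum_{\mu_n\le\Lambda}f_\triangle(M_n^2;s).\tag{7}
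$$

The constant $c$ is the coefficient of the local operator $\frac{\alpha_s}{8\pi v^2}\Phi^\dagger\Phi\,G^a_{\mu\nu}G^{a\mu\nu}$, with $\Phi$ the Higgs doublet. We add three remarks.

- Setting $c=0$ and dropping every box gives the amplitude of Ref. [5]. That paper's heavy-Higgs case is also covered, by including the width in $\mathcal T$.
- All six flavors contribute through $\mathcal B_V$, with no Yukawa suppression.
- The $Z$ bosons may be off shell. For two different neutral gauge bosons, one replaces the squared couplings by their products. Diagrams with a single virtual $Z$ or photon attached to the KK loop vanish by Furry's theorem. Thus Eq. (6) determines the full $gg\to4\ell$ amplitude at this order.

### 3.2 Removal of the UV cutoff in six dimensions

Let $\kappa_g$ be the on-shell Higgs-gluon amplitude divided by the SM top loop. It fixes

$$
\delta:=\Delta(M_H^2)=(\kappa_g-1)\,m_t^2f_\triangle(m_t^2;M_H^2).\tag{8}
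$$

Eliminating $c$, we get

$$
\Delta(s)=\delta+2m_t^2\sum_n\big[f_\triangle(M_n^2;s)-f_\triangle(M_n^2;M_H^2)\big].\tag{9}
$$

The summand is $O(\mu_n^{-4})$ by Eq. (4). Appendix B shows that the summand of Eq. (6) is also $O(\mu_n^{-4})$, for every polarization. By Eq. (2), both sums converge absolutely, and truncating them causes an error $O(\Lambda^{-2})$.

Hence **the complete one-loop amplitude has a limit as $\Lambda\to\infty$ and depends on only two new parameters, $M_{\rm KK}$ and $\kappa_g$.** In five dimensions Eq. (7) already converges, and one may set $c=0$.

For $s,m_t^2\ll M_{\rm KK}^2$, the KK boxes are equivalent to

$$
\begin{aligned}
\mathcal L_{\rm box}=\frac{\alpha_sg_Z^2\,\Sigma_4}{\pi M_{\rm KK}^4}\Big\{&\frac{m_t^2}{96}\big[2Z^\mu Z^\nu G_{\mu\rho}G_\nu{}^{\rho}-Z^\mu Z_\mu\,G\!\cdot\!G\big]\\
&+\frac{N_Z}{720}\big[28\langle GGFF\rangle+14\langle GFGF\rangle-5(G\!\cdot\!G)(F\!\cdot\!F)-10(G\!\cdot\!F)^2\big]\Big\}.
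\end{aligned}\tag{10}
$$

Here $F_{\mu\nu}=\partial_\mu Z_\nu-\partial_\nu Z_\mu$ and $G\cdot F=G_{\mu\nu}F^{\mu\nu}$. Angle brackets denote the trace over Lorentz indices, color is summed, and

$$
N_Z=2\sum_q(v_q^2+a_q^2)=\tfrac32-3s_W^2+\tfrac{10}3s_W^4 .
$$

In the same regime,

$$
\Delta(s)\simeq\delta+\frac{7}{90}\,\frac{m_t^2(s-M_H^2)}{M_{\rm KK}^4}\,\Sigma_4 .
$$

The KK boxes and the energy dependence of the triangle are therefore of the same order, and both depend on the geometry only through $\Sigma_4$.

### 3.3 Longitudinal Z pair below the KK threshold

We now take $m_Z\to0$ at fixed $v$, $m_t$, $M_H$, $s$ and $t$, which describes longitudinal $Z$ bosons up to $O(m_Z^2)$ corrections. We neglect the Higgs width and the light quark masses, and put $t=-\tau s$.

Up to phases, the amplitudes for equal and opposite gluon helicities are $\frac{\alpha_ss}{4\pi v^2}\delta^{ab}\mathcal F_0$ and $\frac{\alpha_ss}{4\pi v^2}\delta^{ab}\mathcal F_2$. The cross section is

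$$
\frac{d\hat\sigma}{dt}=\frac{\alpha_s^2}{8192\pi^3v^4}\big(|\mathcal F_0|^2+|\mathcal F_2|^2\big).\tag{11}
$$

Appendix A gives

$$
\mathcal F_0=\mathcal F_0^{\rm SM}+\frac{s\,\delta}{s-M_H^2}+\mathcal R_0,\qquad \mathcal F_2=\mathcal F_2^{\rm SM}+\mathcal R_2,\tag{12}
$$

with the cutoff-independent terms

$$
\begin{aligned}
\mathcal R_0&=2m_t^2\sum_n\Big\{f_0-f_\triangle(s)+\frac{s}{s-M_H^2}\big[f_\triangle(s)-f_\triangle(M_H^2)\big]\Big\}_{M=M_n},\\
\mathcal R_2&=2m_t^2\sum_nf_2\big|_{M=M_n}.
\end{aligned}\tag{13}
$$

The functions $M^2f_0$ and $M^2f_2$ are the box form factors for two massless pseudoscalars, computed by Plehn, Spira and Zerwas ([16], Appendix A3):

$$
\begin{aligned}
f_0&=\frac4s+\frac{8M^2}{s}C(s)+2M^2D_\Sigma,\\
f_2&=\frac{t^2\,[\,2sC(s)+2tC(t)-stD(s,t)\,]+(t\leftrightarrow u)}{stu}+2M^2D_\Sigma .
\end{aligned}\tag{14}
$$

Here $D_\Sigma=D(s,t)+D(s,u)+D(t,u)$, and

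$$
C(s)=-\int_0^1\!dx\int_0^{1-x}\!\frac{dy}{M^2-xys},\qquad
D(s,t)=\int_{a_i\ge0}\frac{d^4a\;\delta(1-\sum a_i)}{(M^2-a_1a_3s-a_2a_4t)^2}.
$$

Assume $M_H\le M_1$. In Appendix C we prove that, **for every geometry, every angle and all $0<s\le4M_1^2$,**

$$
-\frac4{45}\;\le\;\frac{\mathcal R_0}{m_t^2\,s\sum_nM_n^{-4}}\;\le\;-\frac4{45}\Big(1-\frac{3s}{14M_1^2}-\frac{M_H^2}{3M_1^2}\Big).\tag{15}
$$

The right-hand side is negative throughout this range if $M_H^2<3M_1^2/7$. For the observed masses this holds whenever $M_{\rm KK}\ge100$ GeV. The two bounds coincide in the limit $s,M_H^2\ll M_1^2$, so the constant $4/45$ is sharp.

Without the KK boxes, the term $f_0-f_\triangle(s)$ is absent from Eq. (13). The triangle formula of Ref. [5], normalized to the same $\kappa_g$, then gives

$$
\mathcal R_0^{\rm triangle}\ge+\frac7{90}\,m_t^2\,s\sum_nM_n^{-4}.\tag{16}
$$

**The boxes thus reverse the sign of the cutoff-independent term everywhere below the threshold.** At low energy they multiply it by $-8/7$. They also generate an opposite-helicity term that the triangle lacks, $\mathcal R_2\simeq-\frac13m_t^2\,\frac{tu}{s}\sum_nM_n^{-4}$.

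### 3.4 Longitudinal Z pair far above the KK threshold

For $s\to\infty$ at fixed $0<\tau<1$, we find in Appendix D

$$
\mathcal R_0=-\frac{4m_t^2}{3M_{\rm KK}^2}\Big[A\Big(\ln\frac{s}{M_{\rm KK}^2}-\Psi_0(\tau)\Big)+\hat B\Big]+o(1),\tag{17}
$$

$$
\mathcal R_2=\frac{2m_t^2}{M_{\rm KK}^2}\,A\,\Psi_2(\tau)+o(1).\tag{18}
$$

The constant $\hat B$ differs from $B$ by a convergent sum:

$$
\hat B=B+M_{\rm KK}^2\sum_n\Big[\frac32f_\triangle(M_n^2;M_H^2)-\frac1{\mu_n^2}\Big]
\simeq B-\frac{m_t^2-\frac7{120}M_H^2}{M_{\rm KK}^2}\,\Sigma_4 .
$$

The angular functions are the same for all geometries:

$$
\Psi_0=\frac{35}{12}+i\pi+\frac{\omega_\Sigma}2,\qquad
\Psi_2=-\frac13+\frac{\omega_\Sigma}3-\tau\,\omega(\tau)-(1-\tau)\,\omega(1-\tau).\tag{19}
$$

With $\ell_\tau=\ln\tau+i\pi$, their ingredients are

$$
\begin{aligned}
\omega(\tau)&=\frac{\tau\ell_\tau}{1-\tau}+\frac{\tau(\ell_\tau^2+\pi^2)}{2(1-\tau)^2},\\
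\omega_0(\tau)&=-\tau\ell_\tau-(1-\tau)\ell_{1-\tau}-\frac{\tau(1-\tau)}2\Big[\ln^2\frac\tau{1-\tau}+\pi^2\Big],\\
\omega_\Sigma&=\omega(\tau)+\omega(1-\tau)+\omega_0(\tau).
\end{aligned}\tag{20}
$$

The SM terms $\mathcal F^{\rm SM}_{0,2}$ vanish in this limit. In six dimensions the tower therefore dominates the longitudinal amplitude, and no value of $\kappa_g$ can cancel it.

### 3.5 Other final states

The same reduction applies to two related processes (Appendices A and B). The amplitude for $gg\to W^+W^-$ is cutoff independent in terms of the same $\kappa_g$. The one-loop KK contribution to $gg\to ZH$ vanishes identically.

## 4 Numerical results

The numbers below are evaluations of closed forms and short finite sums. No event simulation is involved.

Ref. [5] varies the cutoff between $m^2+n^2\le10$ and $28$ on the torus, and between $j\le5$ and $9$ on the sphere. Table 2 shows the effect on $\Sigma_2$, which controls the enhancement computed there, and on $\Sigma_4$, which controls our prediction at low energy. Over this range $\Sigma_2$ changes by 20–31% and has no limit. The sum $\Sigma_4$ changes by less than 3% and converges.

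| Model | $\Sigma_2$, min | $\Sigma_2$, max | $\Sigma_4$, min | $\Sigma_4$, max | $\Sigma_4$, $\Lambda\to\infty$ |
|---|---|---|---|---|---|
| $T^2/Z_4$ | 2.59 | 3.27 | 1.440 | 1.479 | 1.507 |
| $T^2/Z_2$, $RP^2$ | 5.17 | 6.55 | 2.881 | 2.958 | 3.013 |
| $T^2/(Z_2\times Z_2')$ | 3.95 | 4.74 | 2.515 | 2.559 | 2.589 |
| $S^2$, PS | 7.47 | 9.52 | 3.889 | 3.960 | 4 |
| $S^2/Z_2$ | 3.33 | 4.37 | 1.489 | 1.525 | 1.545 |

*Table 2. KK sums for the minimum and maximum cutoffs of Ref. [5].*

As an example, take $S^2$ with $M_{\rm KK}=\sqrt s=1.5$ TeV, $m_t=172$ GeV and $M_H=125$ GeV. Then Eq. (15) gives $-0.0046\lesssim\mathcal R_0\lesssim-0.0036$, while the triangle formula gives at least $+0.0040$. For comparison, $\delta\simeq0.69\,(\kappa_g-1)$.

At right angles, the high-energy functions are $\Psi_0\simeq2.43+0.36i$ and $\Psi_2\simeq-0.44-0.64i$.

## 5 Summary and discussions

We have completed the one-loop $gg\to ZZ$ amplitude in UED models and shown that one on-shell input removes its six-dimensional cutoff dependence. Eq. (6) requires only SM loop functions evaluated at shifted masses. In the longitudinal channel, the KK boxes reverse the sign of the cutoff-independent term below the threshold, and the amplitude far above the threshold is known in closed form.

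These are one-loop statements without boundary terms. Running couplings [14] and loop-induced changes of the top couplings enter at two loops and are not included. Nor have we added operators of dimension eight or higher, since none is needed as a counterterm at this order. If their coefficients are comparable to the tail of the KK sum beyond $\Lambda$, they change the low-energy result by a relative amount $O(M_{\rm KK}^2/\Lambda^2)$.

The asymptotic formulas are physically relevant only for $M_{\rm KK}^2\ll s\ll\Lambda^2$, a narrow window for the cutoffs of Refs. [5,7]. Below the threshold the effect is small for TeV-scale compactification, and we claim no new exclusion limit.

## Appendix A. Reduction of the KK loops

At order $g_s^2$, only quark loops couple two gluons to the electroweak bosons. KK bosons cannot be exchanged in the $s$ channel, because their tree-level couplings to two zero modes vanish by orthogonality.

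We use the Euclidean action $\Gamma=-{\rm Tr}\ln(\text{Dirac operator})$ with a gauge-invariant regulator and keep the terms with two gluons. Their color structure is $\delta^{ab}$, so the gluon may be treated as abelian.

Fix a level and a flavor, and write $\hat D=\gamma^\mu D_\mu$ and $\hat Z=\gamma^\mu Z_\mu$. The mass matrix $\mathsf m=\mu\tau_3+m\tau_1$ satisfies $\mathsf m^2=M^2$. The propagator in the gluon background is therefore

$$
(\hat D+\mathsf m)^{-1}=(\mathsf m-\hat D)P,\qquad P:=(M^2-\hat D^2)^{-1}.\tag{21}
$$

**Triangle.** The term linear in $H$ is

$$
\Gamma_H=-\frac{2m^2}{v}\,{\rm Tr}[HP].\tag{22}
$$

This is twice the SM expression with $m^2$ replaced by $M^2$ inside $P$, which gives Eq. (7).

**Box.** Put $\mathsf c=v_q+a_q\tau_3$. Traces of an odd number of gamma matrices vanish, so

$$
\Gamma_{ZZ}=-\frac{g_Z^2}2\Big\{{\rm tr}(\mathsf c^2)\,{\rm Tr}[\hat Z\hat DP\hat Z\hat DP]+{\rm tr}(\mathsf c\,\mathsf m\,\mathsf c\,\mathsf m)\,{\rm Tr}[\hat ZP\hat ZP]\Big\}.
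$$

The $2\times2$ traces are

$$
{\rm tr}\,\mathsf c^2=2(v_q^2+a_q^2),\qquad {\rm tr}(\mathsf c\,\mathsf m\,\mathsf c\,\mathsf m)=2(v_q^2+a_q^2)M^2-4a_q^2m^2 .
$$

Define

$$
\mathcal X={\rm Tr}[\hat ZP\hat ZP],\qquad \mathcal V=-\tfrac12{\rm Tr}[\hat Z\hat DP\hat Z\hat DP]-\tfrac12M^2\mathcal X .
$$

Then

$$
\Gamma_{ZZ}=2g_Z^2\big[(v_q^2+a_q^2)\,\mathcal V+a_q^2m^2\,\mathcal X\big].\tag{23}
$$

For a single quark of mass $M$, a unit vector coupling gives $\mathcal V$. A unit axial coupling reverses the sign of the $M^2\mathcal X$ term and gives $\mathcal V+M^2\mathcal X$. Thus $\mathcal V$ generates $\mathcal B_V$, and $M^2\mathcal X$ generates $\mathcal B_A-\mathcal B_V$. Substituting in Eq. (23) proves Eq. (6).

**Longitudinal limit.** Put $Z_\mu=\partial_\mu\chi/m_Z$ with $\chi$ massless. The term $\mathcal V$ drops out by the vector Ward identity. Higgs exchange replaces $H$ in Eq. (22) by $\frac{\chi^2}{2v}\frac{s}{s-M_H^2}$. Using $\gamma^\mu\partial_\mu\chi=[\hat D,\chi]$ and $a_q^2=1/16$, the level contributes

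$$
\frac{2m^2}{v^2}\Big\{\frac14{\rm Tr}\big([\hat D,\chi]P\big)^2-\frac12\,\frac{s}{s-M_H^2}\,{\rm Tr}[\chi^2P]\Big\}.\tag{24}
$$

Expanding the commutators and using $\hat D^2P=M^2P-1$, we get

$$
\begin{aligned}
\frac14{\rm Tr}\big([\hat D,\chi]P\big)^2-\frac12{\rm Tr}[\chi^2P]
&=\frac12{\rm Tr}(\chi\hat DP)^2-\frac{M^2}2{\rm Tr}(\chi P)^2\\
&=\frac12{\rm Tr}\big[(M-\hat D)P\,i\gamma_5\chi\big]^2 .
\end{aligned}\tag{25}
$$

The last expression is the pseudoscalar box with unit Yukawa coupling, whose form factors are $f_0$ and $f_2$. In the same normalization, $-\frac12{\rm Tr}[\chi^2P]$ gives $f_\triangle$ for equal helicities and zero for opposite helicities.

The first term in the braces of Eq. (24) therefore gives $f_0-f_\triangle$ and $f_2$. Together with Eq. (9), this proves Eqs. (12) and (13).

**Other final states.** The $W$ couples only to $Q$, and the $QQ$ entry of Eq. (21) is $(\mu-\hat D)P$. The box of the $(t,b)$ level is

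$$
\Gamma_{WW}=-\frac{g^2}2\Big\{{\rm Tr}[\hat DP_t\hat W^+\hat DP_b\hat W^-]+\mu^2\,{\rm Tr}[P_t\hat W^+P_b\hat W^-]\Big\},\tag{26}
$$

and likewise for the other doublets.

For $gg\to ZH$, the flavor traces are ${\rm tr}(\mathsf m\,\mathsf c\,\tau_1)={\rm tr}(\mathsf c\,\mathsf m\,\tau_1)=2mv_q$ in the box and ${\rm tr}\,\mathsf c=2v_q$ in the $Z^*$ triangle. Only a single vector current survives. Both diagrams then vanish by charge conjugation for a color-singlet gluon pair.

## Appendix B. Large mass expansion

At fixed external momenta and sufficiently large $M$, the loops have convergent expansions in local operators. Gauge invariance requires two gluon field strengths in every two-gluon term. Dimensional analysis then gives

$$
\mathcal X=O(Z^2G^2/M^4),\qquad \mathcal V=O(F^2G^2/M^4),
$$

where we used that $\mathcal V$ is also invariant under $Z_\mu\to Z_\mu+\partial_\mu\alpha$. This proves the convergence of Eq. (6).

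For $m_t=m_b=0$, Eq. (26) is a vector box and hence $O(\mu^{-4})$. Its mass corrections start at $m_q^2W^2G^2/\mu^4$. The $WW$ boxes therefore converge too, and the Higgs-exchange term is again given by Eq. (9).

The leading term of $\mathcal X$ follows from constant fields. Write $\Omega_{\mu\nu}=[D_\mu,D_\nu]$ and $\hat D^2=D^2+E$, with $E=\frac12\gamma^\mu\gamma^\nu\Omega_{\mu\nu}$. Per unit volume and to second order in $\Omega$,

$$
\mathcal X=\int_0^\infty\!\frac{dT\,T\,e^{-M^2T}}{(4\pi T)^2}\Big(1+\frac{T^2}{12}\Omega\!\cdot\!\Omega\Big)\int_0^1\!d\xi\;{\rm tr}\big[\hat Ze^{\xi TE}\hat Ze^{(1-\xi)TE}\big].
$$

With $(Z\Omega)^2=Z_\mu Z_\nu\Omega_{\mu\rho}\Omega_{\nu\rho}$, the Dirac traces are

$$
{\rm tr}\,\hat Z^2=4Z^2,\qquad {\rm tr}\,\hat Z^2E^2=-2Z^2\,\Omega\!\cdot\!\Omega,\qquad {\rm tr}\,\hat ZE\hat ZE=8(Z\Omega)^2-2Z^2\,\Omega\!\cdot\!\Omega .
$$

The $\xi$ integral weights the last two by $T^2/3$ and $T^2/6$. Hence

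$$
\mathcal X=\frac1{24\pi^2M^4}\,{\rm tr_{color}}\big[2(Z\Omega)^2-Z^2\,\Omega\!\cdot\!\Omega\big].\tag{27}
$$

Using ${\rm tr_{color}}\,\Omega\Omega=-\frac12g_s^2G^aG^a$ and $\mathcal L=-\Gamma$ per unit volume gives the first line of Eq. (10).

The second line follows from the Euler–Heisenberg Lagrangian [17],

$$
\mathcal L=\frac{14\langle \mathsf F^4\rangle-5(\mathsf F\cdot \mathsf F)^2}{180\,(4\pi)^2M^4}.
$$

One sets $\mathsf F=g_sG^aT^a+g_Z(v_q\pm a_q)F$, takes the color trace of the terms quadratic in both fields, and sums over the two signs and the flavors.

As a check, Eq. (27) implies $f_0-f_\triangle\simeq-s/(12M^4)$ and $|f_2|\simeq tu/(6sM^4)$. Both agree with the expansion of Eq. (14), which was obtained independently in Ref. [16].

## Appendix C. Bounds below the threshold

Put $S=s/M^2$, $w=z(1-z)$ and $x=wS$, and define

$$
\eta(r)=\frac{\ln(1+r)}r=\int_0^1\frac{d\xi}{1+\xi r}.
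$$

The scalar integrals have the standard representations

$$
2sC(s)=\int_0^1\frac{dz}w\ln(1-x),\qquad M^4D(s,t)=\int_0^1dz\,w\,\eta(r),
$$

where $1+r=(1-ws/M^2)(1-wt/M^2)$. These can be verified by expanding in $s$ and $t$. For the three boxes $(t,u)$, $(s,t)$ and $(s,u)$, the arguments are

$$
r_1=x+\tau(1-\tau)x^2,\qquad r_2=-(1-\tau)x-\tau x^2,\qquad r_3=-\tau x-(1-\tau)x^2 .
$$

Eq. (14) becomes

$$
M^2f_0=\int_0^1dz\,w\,\varphi(x,\tau),\qquad \varphi=2\sum_{i=1}^3\eta(r_i)+4\,\frac{x+\ln(1-x)}{x^2},\tag{28}
$$

$$
M^2f_2=\int_0^1dz\Big[2w\sum_{i=1}^3\eta(r_i)-\tau\,\eta(r_2)-(1-\tau)\,\eta(r_3)\Big].\tag{29}
$$

For $S\le4$ we have $0\le x<1$ almost everywhere. The function $\eta$ is decreasing and convex. Moreover, $r_2+r_3=-x(1+x)$ is independent of $\tau$, while $|r_2-r_3|=x(1-x)|1-2\tau|$. It follows that

$$
\varphi(x,\tfrac12)\le\varphi(x,\tau)\le\varphi(x,0).
$$

**Upper bound.** Expanding the logarithms at $\tau=0$ gives

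$$
\varphi(x,0)=4-4(1-x)\sum_{k\ge0}\frac{x^{2k+1}}{2k+3}\le4-\frac43x(1-x).
$$

**Lower bound.** At $\tau=\frac12$,

$$
\varphi=\frac{4\ln(1+x/2)}{x(1+x/4)}+4\,\frac{(1-x)\ln(1-x)-2x\ln(1+x/2)+x(1+x)}{x^2(1+x)} .
$$

We use

$$
x-\frac{x^2}4\le2\ln\Big(1+\frac x2\Big)\le x-\frac{x^2}4+\frac{x^3}{12},\qquad (1-x)\ln(1-x)\ge-x+\frac{x^2}2+\frac{x^3}6 .
$$

The first term of $\varphi$ is then at least $2(1-x/4)/(1+x/4)\ge2-x$. The numerator of the second fraction is at least $x^2(1+x)(6-x)/12$, so that term is at least $2-x/3$. Hence $\varphi\ge4-\frac43x$.

The integrals of $w$, $w^2$ and $w^3$ over $z$ are $\frac16$, $\frac1{30}$ and $\frac1{140}$. Therefore

$$
-\frac{2S}{45}\le M^2f_0-\frac23\le-\frac{2S}{45}\Big(1-\frac{3S}{14}\Big).\tag{30}
$$

**Higgs mass dependence.** Write $M^2f_\triangle=\sum_kc_kS^k$. By Eq. (4), all $c_k$ are positive, with $c_0=\frac23$, $c_1=\frac7{180}$ and $\sum_kc_k4^k=1$. Put $\rho=M_H^2/M^2\le1$. The braces in Eq. (13), multiplied by $M^2$, equal

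$$
M^2f_0-\frac23+e,\qquad e=\sum_{k\ge2}c_k\sum_{j=1}^{k-1}S^j\rho^{k-j}.
$$

The remainder obeys

$$
0\le e\le\frac{S\rho}{12}\sum_{k\ge2}c_k4^k=\frac{S\rho}{12}\cdot\frac8{45}=\frac{2S}{45}\cdot\frac\rho3 .\tag{31}
$$

Adding Eqs. (30) and (31), using $M_n\ge M_1$ and summing over $n$ proves Eq. (15).

Without the boxes, the corresponding quantity is $\sum_{k\ge1}c_k\sum_{j=1}^kS^j\rho^{k-j}\ge c_1S$. This proves Eq. (16).

## Appendix D. KK summation

### D.1 Spectral constants

The torus entries of Table 1 follow from

$$
\sum_{m\ge1,\,n\ge0}\frac1{(m^2+n^2)^2}=\zeta(2)\,G_C
$$

and from Sierpiński's formula [18],

$$
\sum_{0<m^2+n^2\le X}\frac1{m^2+n^2}=\pi\ln X+K_S+o(1),
$$

where the second sum runs over the full lattice. The sphere entries follow from

$$
\frac{2j+1}{j(j+1)}=\frac1j+\frac1{j+1},\qquad \frac{2j+1}{j^2(j+1)^2}=\frac1{j^2}-\frac1{(j+1)^2},
$$

$$
\sum_{j\ge1}\frac{(-1)^j}{j(j+1)}=1-2\ln2,\qquad \sum_{j\ge1}\frac{(-1)^j}{j^2(j+1)^2}=4\ln2-3 .
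$$

### D.2 From the sum to an integral

By Eq. (2), $N(\xi s)/s\to A\xi/M_{\rm KK}^2$ as $s\to\infty$, and $N(\lambda)\le{\rm const}\times\lambda$. Hence

$$
\frac1s\sum_n\phi(M_n^2/s)\longrightarrow\frac A{M_{\rm KK}^2}\int_0^\infty\phi(\xi)\,d\xi\tag{32}
$$

for every bounded, piecewise continuous $\phi$ that is $O(\xi^{-2})$ at infinity.

We apply this with $\xi=M^2/s$ to

$$
\phi=sf_0-\frac{2\,\theta(\xi-1)}{3\xi}\qquad\text{and}\qquad \phi=sf_2 .
$$

The decay at large $\xi$ follows from the large mass expansion. Continuity of $f_0$ and $f_2$ follows from Eqs. (28) and (29), whose integrands have at most a logarithmic singularity at $x=1$. Boundedness as $\xi\to0$ holds because $\eta(r_i)=O(x^{-2}\ln x)$ at large $x$ for $0<\tau<1$, while the last term of $\varphi$ is $O(1/x)$ and comes with a factor $w$.

It remains to treat the other terms of Eq. (13). Its summand equals

$$
f_0-f_\triangle(M_H^2)+\frac{M_H^2}{s-M_H^2}\big[f_\triangle(s)-f_\triangle(M_H^2)\big].
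$$

The last term sums to $O(s^{-1}\ln^2s)$. Indeed, $f_\triangle(s)=O(s^{-1}\ln^2s)$ for the $O(s)$ modes with $M_n^2\le s$, and the bracket is $O(s/M_n^4)$ for the others. By the definition of $\hat B$,

$$
\sum_n\Big[\frac{2\,\theta(M_n^2-s)}{3M_n^2}-f_\triangle(M_n^2;M_H^2)\Big]=-\frac2{3M_{\rm KK}^2}\Big(A\ln\frac s{M_{\rm KK}^2}+\hat B\Big)+o(1).\tag{33}
$$

### D.3 Mass integrals

For $\alpha,\beta>0$, $\sigma=\alpha+\beta$ and $\epsilon\to0$, we have

$$
\int_\epsilon^\infty\frac{dy}y\,\eta(\sigma y+\alpha\beta y^2)=1-\ln\epsilon-\frac{\alpha\ln\alpha+\beta\ln\beta}\sigma-\frac{\alpha\beta}{2\sigma^2}\Big[\ln^2\frac\alpha\beta+\pi^2\Big]+o(1).\tag{34}
$$

To derive this, note that the integrand is

$$
\big[\ln(1+\alpha y)+\ln(1+\beta y)\big]\Big[\frac1{\sigma y^2}-\frac{\alpha\beta}{\sigma y(\sigma+\alpha\beta y)}\Big].
$$

The first fraction is integrated by parts. For the second we use

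$$
\int_0^\infty\frac{\sigma\ln(1+\alpha y)}{y(\sigma+\alpha\beta y)}\,dy=\frac{\pi^2}6-{\rm Li}_2\Big(-\frac\alpha\beta\Big)
$$

and the inversion formula for the dilogarithm.

Now put $y=w/M^2$, choose $\alpha,\beta$ from $-s-i0$, $-t$ and $-u$, and write $L=\ln(\Lambda^2/s)+i\pi$. For $\Lambda\to\infty$,

$$
\int_0^{\Lambda^2}\frac{dM^2}{M^2}\,\eta(r_i)=L+1-\ln w+\omega_i,\qquad(\omega_1,\omega_2,\omega_3)=\big(\omega_0(\tau),\,\omega(\tau),\,\omega(1-\tau)\big).
$$

Similarly, from $[x+\ln(1-x)]/x^2=-\int_0^1\xi\,d\xi/(1-\xi x)$,

$$
\int_0^{\Lambda^2}\frac{dM^2}{M^2}\,\frac{x+\ln(1-x)}{x^2}=-\frac12(L-\ln w)-\frac14 .
$$

We insert these into Eqs. (28) and (29), with $\int_0^1\ln w\,dz=-2$ and $\int_0^1w\ln w\,dz=-\frac5{18}$. The result is

$$
\int_0^{\Lambda^2}f_0\,dM^2=\frac23\Big[\ln\frac{\Lambda^2}s+\Psi_0\Big]+o(1),\qquad\int_0^\infty f_2\,dM^2=\Psi_2 .\tag{35}
$$

Eqs. (32), (33) and (35) prove Eqs. (17) and (18).

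The forward limit provides two checks. First, Eq. (19) gives $\Psi_2(0)=0$, as angular momentum conservation requires. Second, it gives $\Psi_0(0)=\frac83+\frac{i\pi}4$, which also follows by directly integrating $\varphi(x,0)=4[x-(1-x)\,{\rm artanh}\,x]/x^2$.
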